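\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sd}{\mathsf{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Maximal Inequalities for Powers of Hyperbolic Groups]{Dimension-Free $L^p$-Maximal Inequalities for Cartesian Powers of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary hyperbolic group with any finite symmetric generating set. Give $G^N$ the metric $|g|=|g_1|+\dots+|g_N|$, and let $\sigma_r^N$ be the uniform probability measure on its $r$-sphere. We prove that for every $p>1$ and every measure-preserving action $\pi$ of $G^N$,
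\[ \Big\| \sup_{r\ge 0} |\pi(\sigma_r^N) f| \Big\|_{p} \le C_{p,G}\,\|f\|_p, \]
with a constant independent of $N$ and of the action. The same holds for irreducible Coxeter groups that are neither finite nor affine, and for irreducible non-abelian right-angled Artin groups. For an arbitrary infinite finitely generated group we obtain the bound for radii $r=O(N)$.

This carries the dimension-free theorems for Hamming spheres of Harrow--Kolla--Schulman, Krause and Greenblatt--Kolla--Krause over to infinite Cayley graphs whose spherical averages do not commute. Estimates for Dirichlet forms take the place of the Krawtchouk polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Stein and Str\"omberg \cite{SS} proved that the Hardy--Littlewood maximal operator over Euclidean balls in $\RR^N$ is bounded on $L^p$, $p>1$, uniformly in $N$. Bourgain \cite{B} did the same for cubes, and Euclidean balls in $\Z^N$ were recently settled in \cite{HNW,JS}. For Cartesian powers of a graph, the basic result concerns cliques.

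\begin{theorem}[\cite{HKS,K,GKK}]\label{hamming}
Let $m\ge1$ and $p>1$, and let $\sigma_r$ be the uniform probability measure on the Hamming sphere of radius $r$ in $\Z_{m+1}^N$. Then
\[ \Big\|\sup_{r\le N}|\sigma_r*f|\Big\|_{p}\le C_{p,m}\|f\|_p\quad\text{for all }N.\]
\end{theorem}

Harrow, Kolla and Schulman conjectured that any finite connected graph could replace the clique. Greenblatt \cite{G} showed that this fails for trees. The proofs of Theorem \ref{hamming}, and of its operator-valued version \cite{GX}, depend on a special symmetry: the averages $\sigma_r$ commute, and their common eigenvalues are Krawtchouk polynomials. The method comes from the ergodic theorem of Nevo and Stein \cite{NS} for free groups, whose spherical averages also commute. A general Cayley graph has no such symmetry.

Let $G$ be a group with a finite symmetric generating set $S\not\ni1$ and word length $|\cdot|$. The Cartesian power of its Cayley graph is a Cayley graph of $G^N$, with length $|g|=\sum_i|g_i|$. Write $\s_r^N$ for the sphere of radius $r$ and $\sigma^N_r$ for the uniform probability measure on it. For a measure-preserving action of $G^N$ on a $\sigma$-finite measure space $X$, put $\pi(g)f(x)=f(g^{-1}x)$ and $\pi(\nu)=\sum_g\nu(g)\pi(g)$. We study
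\[ M^Nf:=\sup_{r\ge0}|\pi(\sigma_r^N)f|.\]
For one hyperbolic factor, spheres and balls have comparable size, and the following is known.

\begin{theorem}[\cite{BN}, Theorem 1.1]
If $G$ is non-elementary hyperbolic, then $M^1$ is bounded on $L^p(X)$, $p>1$, for every probability-preserving action.
\end{theorem}

Applying this in each coordinate gives a bound $C^N$ for $M^N$. We remove the dependence on $N$. Call $(G,S)$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}[(A)]
\item There is a \emph{geodesic automaton}. This is a finite directed graph with an initial vertex and edges labelled by $S$, such that taking the product of the labels maps the $n$-edge paths from the initial vertex bijectively onto $\s_n^1$, for every $n$.
\item $G$ is not virtually cyclic and has a \emph{contracting element}. This is an element generating an undistorted infinite cyclic subgroup onto which all balls of the Cayley graph disjoint from it have uniformly bounded nearest-point projection.
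\end{enumerate}
Every non-elementary hyperbolic group is admissible for every $S$; see \cite{C} for (A). With their standard generators, so are the irreducible Coxeter groups that are neither finite nor affine, and the non-abelian right-angled Artin groups that are not direct products. For these, see \cite{BH,HM} for (A) and \cite{CG} for (B).

Our main result is the following.

\begin{theorem}\label{MAIN}
Let $(G,S)$ be admissible and $p>1$. There is a constant $C_{p,G,S}$ such that, for every $N$ and every measure-preserving action of $G^N$,
\[ \|M^Nf\|_{L^p(X)}\le C_{p,G,S}\|f\|_{L^p(X)}.\]
\end{theorem}

To our knowledge this is new even when $G$ is a free group. Ball averages are convex combinations of spherical ones, so they obey the same bound. In the range of radii occurring in Theorem \ref{hamming}, where $r$ is at most linear in $N$, no geometric hypothesis is needed.

\begin{theorem}\label{ALL}
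Let $G$ be any finitely generated group, let $p>1$, and let $0<\Lambda<\sup_{g\in G}|g|$. Then $f\mapsto\sup_{r\le\Lambda N}|\pi(\sigma^N_r)f|$ is bounded on $L^p(X)$, with a constant depending only on $p$, $\Lambda$ and $(G,S)$.
\end{theorem}

\begin{remark}
Theorem \ref{MAIN} fails for $G=\Z$ already when $N=1$. Its weak-type $(1,1)$ analogue fails for free groups when $N=1$, by Tao's example \cite{T}. Finite groups are not admissible, so the theorem complements Theorem \ref{hamming} and does not contain it. No spectral gap is assumed; in particular, the bound is uniform over all finite quotients.
\end{remark}

The last point gives a version of the Harrow--Kolla--Schulman conjecture for arbitrary regular graphs, with spheres taken in the universal cover.

\begin{cor}
Let $X_1,\dots,X_N$ be any finite $d$-regular graphs, $d\ge3$, and let $X$ be their Cartesian product. Let $A_rf(x)$ be the average of $f$ at the endpoint, over all $N$-tuples of non-backtracking paths that start at $x_1,\dots,x_N$ and have total length $r$. Then $\|\sup_r|A_rf|\|_{p}\le C_{p,d}\|f\|_p$ for all $p>1$.
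\end{cor}

\begin{proof}
Lift $f$ to the product of the bipartite double covers. By K\"onig's theorem each cover has a proper edge colouring with $d$ colours. The colouring defines an action of the free product of $d$ copies of $\Z_2$, in which reduced words correspond to non-backtracking paths. This group is non-elementary hyperbolic, so Theorem \ref{MAIN} applies.
\end{proof}

The factors may also differ.

\begin{cor}
For products of groups taken from a fixed finite list of admissible pairs, the spherical maximal operator has $L^p$ bounds, $p>1$, depending only on $p$ and the list. In particular, one constant $C_{p,d}$ serves for all right-angled Artin groups with trivial centre whose irreducible factors have at most $d$ generators.
\end{cor}

\begin{proof}
Collect equal factors, as in \cite{GKK}. A spherical average on the product is a convex combination of products of spherical averages on the resulting powers. Now apply Theorem \ref{MAIN} once for each entry of the list.
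\end{proof}

As in \cite{HKS,K,GKK}, we first bound a smooth ``noise'' maximal function and then treat local and distant spheres separately. There are four steps.
\begin{enumerate}
\item We express the spheres of $G$ through powers of Markov operators whose numerical ranges meet the unit circle only at $1$, and do so non-tangentially.
\item An average over all ways of distributing a total length among $N$ commuting operators is a mixture of powers of their convex combinations. This reduces a model problem in $N$ coordinates to the maximal theorem for a single operator.
\item A small perturbation of the noise measure, measured by Dirichlet forms, is still an $L^2$ contraction. Contractions tensorize, so the noise operators are analytic in their parameter, uniformly in $N$.
\item Spheres of radius $r\lesssim N^2$ are compared with the noise operators by Fourier inversion in the radius. Larger spheres are dominated directly by the averages of step (2).
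\end{enumerate}

Several ingredients have a history. Markov operators attached to automata are used in \cite{Bu,BKK,BBR}. The finite-index and zero-drift statements in step (1) are close to results of Gou\"ezel--Math\'eus--Maucourant \cite{GMM} and Calegari--Fujiwara \cite{CF}. Deriving a sector condition from zero drift is the idea behind centered Markov chains \cite{Ma}. Saddle-point inversion in the radius was used for $\Z^N$ in \cite{NW}.

We bound the noise maximal function in \S\ref{noise}, assuming the structural Proposition \ref{tech}. Local spheres and Theorem \ref{ALL} are treated in \S\ref{local}, and distant spheres in \S\ref{distant}. Proposition \ref{tech} is proved in \S\ref{structure}.

\subsection{Notation}
Unless stated otherwise, $(G,S)$ is admissible. By interpolation with $L^\infty$ we may fix $1<p\le2$. The constants $c,C$ and those implicit in $\lesssim$ and $\approx$ may depend on $(G,S)$ and $p$, but never on $N$ or on the action. We write $\s_n=\s_n^1$ and $\sigma_n=\sigma_n^1$, and $\pi_i$ is the action of the $i$th factor. An operator is \emph{Markov} if it is positive and contracts both $L^1$ and $L^\infty$. A measure on $G$ is \emph{symmetric} if it is invariant under $g\mapsto g^{-1}$.

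Let $\lambda=\lim|\s_n|^{1/n}$ and $a_n=\lambda^{-n}|\s_n|$. Condition (B) implies $\lambda>1$. Submultiplicativity and \cite[Theorem B]{Y} give
\begin{equation}\label{growth}
1\le a_n\lesssim1.
\end{equation}

\section{The Smooth Maximal Operator in $G^N$}\label{noise}

For $|z|<1$ set $Z(z)=\sum_n a_nz^n$. When $Z(z)\neq0$, define
\[ \mu_z(g):=\frac{(z/\lambda)^{|g|}}{Z(z)},\qquad \N_z:=\prod_{i=1}^N\pi_i(\mu_z).\]
For $0<q<1$, the measure $\mu_q$ is a symmetric probability measure, and $Z(q)\approx(1-q)^{-1}$. This section proves the following.

\begin{proposition}\label{smooth}
$\big\|\sup_{0<q<1}|\N_qf|\big\|_p\lesssim\|f\|_p$.
\end{proposition}

\subsection{Chains and model averages}
A \emph{chain} is a finite strongly connected directed graph, with multiple edges allowed, whose edges carry labels $g_e\in G$ and weights $\pp_e>0$. The weights sum to $1$. At each vertex $u\in\V$, the incoming weights and the outgoing weights have the same sum $\pp(u)$. These data define a stationary random path. The label of a path is the ordered product of its edge labels.

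Given a unitary representation $\pi$ on a Hilbert space $\mathcal H$, the chain acts on $L^2(\V,\pp;\mathcal H)$ by
\[ QF(u)=\frac1{\pp(u)}\sum_{e:u\to u'}\pp_e\,\pi(g_e)F(u').\]
If $\pi$ comes from an action on $X$, then $Q$ is a Markov operator on $\V\times X$. The chain has the \emph{Stolz property} if there is a $C$ such that, for every unitary $\pi$ and every unit vector $F$,
\begin{equation}\label{stolz}
\langle QF,F\rangle\in\mathfrak S_C:=\{\omega\in\mathbb C:|1-\omega|\le C(1-|\omega|)\}.
\end{equation}
The set $\mathfrak S_C$ is convex.

Take probability measures $\alpha_u,\beta_u$ on $G$, for $u\in\V$. Run the stationary path for $l$ steps, say from $u$ to $u'$ with label $g$, and then sample $a\sim\alpha_u$ and $b\sim\beta_{u'}$ independently. The law $w_l$ of $agb$ satisfies
\begin{equation}\label{UQV}
\pi(w_l)=UQ^lV,\qquad UF=\sum_u\pp(u)\pi(\alpha_u)F(u),\qquad Vf(u)=\pi(\beta_u)f.
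\end{equation}
For actions, $U$ and $V$ are Markov. Apart from \eqref{growth}, everything we need about $G$ is contained in the next statement, proved in \S\ref{structure}.

\begin{proposition}\label{tech}
There are an integer $m\ge1$, a number $\kappa>1$, finitely many chains with the Stolz property, and a countable nonempty set of \emph{types} $\tau$, as follows. Each type consists of a weight $c_\tau>0$, an integer $b_\tau\ge0$, one of the chains, and measures $\alpha_u,\beta_u$ supported in $\{|g|\le b_\tau\}$. Let $w_{\tau,l}$ be the resulting laws \eqref{UQV}. Then
\begin{equation}\label{decomp}
\lambda^{-n}1_{\s_n}=\rho_n+\sum_{\tau,\,l\ge0:\ b_\tau+ml=n}c_\tau w_{\tau,l},
\end{equation}
and:
\begin{enumerate}[(i)]
\item $\rho_n\ge0$, $\rho_n(G)\lesssim\kappa^{-n}$, and $\sum_\tau c_\tau\kappa^{b_\tau}<\infty$;
\item in each chain, the label of the stationary $l$-step path has law at most $C\sigma_{ml}$;
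\item $\sum_\tau c_\tau w_{\tau,l}$ is symmetric for each $l$.
\end{enumerate}
\end{proposition}

Put $c_*=\sum_\tau c_\tau$. For a nonempty set $I\subset\{1,\dots,N\}$ and types $\boldsymbol\tau=(\tau_i)_{i\in I}$, define
\[ D_{\boldsymbol\tau,n}:=\binom{n+|I|-1}{|I|-1}^{-1}\sum_{\sum_{i\in I} l_i=n}\ \prod_{i\in I}\pi_i(w_{\tau_i,l_i}),\qquad D^*_{\boldsymbol\tau}f:=\sup_{n\ge0}|D_{\boldsymbol\tau,n}f|.\]

\begin{lemma}\label{model}
$\|D^*_{\boldsymbol\tau}f\|_p\lesssim\|f\|_p$, uniformly in $I$ and $\boldsymbol\tau$.
\end{lemma}

\begin{proof}
We use the following theorem. Let $T$ be a Markov operator such that $\sup_{|\zeta|>1}|\zeta-1|\,\|(\zeta-T)^{-1}\|_{2\to2}<\infty$. Then $\sup_n n\|T^n-T^{n-1}\|_{p\to p}<\infty$ by \cite[Theorem 1.1]{Bl}, and therefore $f\mapsto\sup_n|T^nf|$ is bounded on $L^p$ by \cite[Theorem 4.4]{LX}. The bound is uniform over operators with a given resolvent constant, since otherwise a direct sum of such operators would contradict the theorem.

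If $|\zeta|>1$ and $\omega\in\mathfrak S_C$, then $|\zeta-\omega|\ge1-|\omega|\ge|1-\omega|/C$, so $|\zeta-1|\le(1+C)|\zeta-\omega|$. The theorem thus applies, uniformly, to all Markov operators with numerical range in $\mathfrak S_C$.

On $\prod_{i\in I}\V_i\times X$, let $Q_i$ be the operator of the $i$th chain, acting on $\V_i$ and, through $\pi_i$, on $X$. These operators commute. Let $\xi$ be uniformly distributed on the simplex $\{\xi_i\ge0,\ \sum\xi_i=1\}$. For $\sum l_i=n$ we have
\[ \mathbb E\prod_i\xi_i^{l_i}=\frac{(|I|-1)!\,\prod_i l_i!}{(n+|I|-1)!}.\]
The multinomial theorem then gives
\[ D_{\boldsymbol\tau,n}=\mathbb E\ \mathbf U\Big(\sum_{i\in I}\xi_iQ_i\Big)^n\mathbf V,\]
where $\mathbf U$ and $\mathbf V$ are the products of the operators in \eqref{UQV}, and so are Markov. For each $\xi$, the operator $\sum\xi_iQ_i$ is Markov, and its numerical range lies in $\mathfrak S_C$ by convexity. Apply the theorem and average over $\xi$.
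\end{proof}

\subsection{Perturbing the noise}
For a nonnegative measure $\nu$ on $G$ and a unitary representation $\pi$, let
\[ \E_\nu(u)=\sum_g\nu(g)\|\pi(g)u-u\|^2,\qquad \E_q:=\E_{\mu_q}.\]
Thus $\E_q(u)=2\langle(1-\pi(\mu_q))u,u\rangle$. A finite complex measure $\delta$ is an \emph{$\eta$-perturbation at $q$} if it is symmetric, $\delta(G)=0$, and $\E_{|\delta|}\le\eta\E_q$ in every unitary representation.

We record two general estimates. For $s\in S$ we have $\mu_q(g)\le(\lambda/q)\mu_q(gs)$ and
\[ \|\pi(s)u-u\|\le\|\pi(gs)u-u\|+\|\pi(g)u-u\|.\]
Squaring and averaging over $g\sim\mu_q$ bounds $\|\pi(s)u-u\|^2$ by $Cq^{-1}\E_q(u)$. Hence
\begin{equation}\label{gen}
\|\pi(g)u-u\|^2\lesssim q^{-1}|g|^2\E_q(u)\qquad(g\in G).
\end{equation}
Next, cutting a geodesic word for $g$ into $j+1$ possibly empty pieces gives
\begin{equation}\label{cut}
\mu_q^{*(j+1)}(g)\ge\binom{|g|+j}{j}Z(q)^{-j}\mu_q(g).
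\end{equation}

\begin{lemma}\label{perturb}
There is an $\eta_0>0$ such that every $\eta$-perturbation $\delta$ at $q$ with $\eta\le\eta_0$ satisfies
\[ \|\pi(\mu_q+\delta)\|_{2\to2}\le1,\qquad \Big\|\prod_{i=1}^N\pi_i(\mu_q+\delta)-\N_q\Big\|_{2\to2}\le\frac{2\eta}{\eta_0}.\]
\end{lemma}

\begin{proof}
Let $A=\pi(\mu_q)$. We first show that $A\ge-1+c$. Put $\nu=\min(\mu_q,\mu_q*\mu_q)$. By \eqref{cut}, $\nu(g)\gtrsim\mu_q(g)$ when $|g|\ge\lfloor q/(1-q)\rfloor$. By \eqref{growth}, this set has $\mu_q$-measure $\gtrsim1$, so $\nu(G)\gtrsim1$. For a unit vector $u$, let
\[ a=\sum_g\mu_q(g)\|\pi(g)u+u\|^2=2\langle(1+A)u,u\rangle.\]
Since $\pi(gh)u-u=\pi(g)(\pi(h)u+u)-(\pi(g)u+u)$, we have $\E_{\mu_q*\mu_q}(u)\le4a$. Writing $2u=(\pi(g)u+u)-(\pi(g)u-u)$ and integrating against $\nu$ gives $4\nu(G)\le10a$, as required.

Because $\delta$ is symmetric and has mass zero,
\[ \langle\pi(\delta)u,v\rangle=-\tfrac12\sum_g\delta(g)\langle\pi(g)u-u,\pi(g)v-v\rangle.\]
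The Cauchy--Schwarz inequality now gives
\[ |\langle(A+\pi(\delta))u,v\rangle|\le\langle Bu,u\rangle^{1/2}\langle Bv,v\rangle^{1/2},\qquad B=|A|+\eta(1-A).\]
The spectrum of $A$ lies in $[-1+c,1]$, so $B\le1$ when $\eta\le\eta_0:=\min(1,c/2)$. This is the first assertion.

It follows that the polynomial $\zeta\mapsto\prod_i\pi_i(\mu_q+\zeta\delta)$ has norm at most $1$ on the disc $|\zeta|\le\eta_0/\eta$. The Schwarz lemma gives the second assertion.
\end{proof}

We use the parameter $z(y)=1/(1+e^{-y})$, which maps $\RR$ onto $(0,1)$.

\begin{lemma}\label{analytic}
There is an $\epsilon\in(0,1]$ such that $\N_{z(y)}$ is analytic, and a contraction on $L^p$, for $|\im y|\le\epsilon$. For $j\in\Z$, the function
\[ W_jf:=\sup\big\{|\partial_y\N_{z(y)}f|:\ |\re y-j|\le2,\ |\im y|\le\epsilon/2\big\}\]
satisfies $\|W_jf\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Let $q=z(\re y)$. For $|\im y|\le1$ we have $z(y)=q(1+x)$ with $|x|\lesssim|\im y|(1-q)$. Thus $t:=|x|Z(q)\lesssim|\im y|$. Put $\delta_0(g)=\mu_q(g)\big((1+x)^{|g|}-1\big)$. The binomial theorem and \eqref{cut} give
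\[ |\delta_0|\le\sum_{j\ge1}t^j\mu_q^{*(j+1)}.\]
By the triangle inequality, $\E_{\mu_q^{*n}}\le n^2\E_q$. So for small $t$ we have $|\delta_0|(G)\lesssim t$ and $\E_{|\delta_0|}\lesssim t\E_q$. In particular $Z(z(y))=Z(q)(1+\delta_0(G))\ne0$, and
\[ \mu_{z(y)}-\mu_q=\frac{\delta_0-\delta_0(G)\mu_q}{1+\delta_0(G)}\]
is an $O(t)$-perturbation at $q$.

By Lemma \ref{perturb}, $\N_{z(y)}$ is an $L^2$ contraction on a strip $|\im y|\le\epsilon'$. It is an $L^1$ contraction on the real line. Stein's interpolation theorem makes it a contraction on $L^{2/(2-\theta)}$ when $|\im y|=\theta\epsilon'$. Interpolating again with $L^2$ proves the first claim with $\epsilon=(2-2/p)\epsilon'$.

For almost every point of $X$, the power series defining $Z(z)^N\N_zf$ converges throughout $|z|<1$. The second claim therefore follows from Cauchy's formula on the rectangle $|\re y-j|\le3$, $|\im y|\le\epsilon$, and Minkowski's inequality.
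\end{proof}

\subsection{Proof of Proposition \ref{smooth}}
We construct symmetric probability measures $\tilde\mu_q$ with two properties. First, the operators $\tilde\N_q=\prod_i\pi_i(\tilde\mu_q)$ satisfy a dimension-free maximal inequality. Second,
\begin{equation}\label{close}
\tilde\mu_q-\mu_q\ \text{ is an $O(\min(q,1-q))$-perturbation at }q.
\end{equation}

For $q\le1/2$, take $\tilde\mu_q=e^{-qa_1}\sum_k(qa_1)^k\sigma_1^{*k}/k!$. Then $\tilde\N_q$ is a symmetric Markov semigroup in $q$, and Stein's maximal theorem \cite[Chapter III]{S} applies. Both $\nu=\mu_q$ and $\nu=\tilde\mu_q$ satisfy
\[ \sum_g|g|^2\,|\nu(g)-qa_1\sigma_1(g)|\lesssim q^2.\]
So \eqref{close} follows from \eqref{gen}.

For $q>1/2$, take
\[ \tilde\mu_q=\sum_\tau\frac{c_\tau}{c_*}w_\tau(q),\qquad w_\tau(q):=(1-q^m)\sum_{l\ge0}q^{ml}w_{\tau,l}.\]
This is symmetric by Proposition \ref{tech}(iii). The weight of $(l_1,\dots,l_N)$ in $\prod_i\pi_i(w_{\tau_i}(q))$ depends only on $\sum l_i$, so this product is a convex combination of the $D_{\boldsymbol\tau,n}$. Hence $\sup_{q>1/2}|\tilde\N_qf|$ is at most an average of the functions $D^*_{\boldsymbol\tau}f$, and Lemma \ref{model} applies.

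To check \eqref{close}, sum \eqref{decomp} against $q^n$:
\begin{equation}\label{mudecomp}
\mu_q=\frac1{Z(q)}\sum_nq^n\rho_n+\sum_\tau\gamma_\tau w_\tau(q),\qquad\gamma_\tau=\frac{c_\tau q^{b_\tau}}{(1-q^m)Z(q)}.
\end{equation}
Comparing total masses gives $(1-q^m)Z(q)=c_*+O(1-q)$, and this quantity is $\approx1$. Therefore
\[ |\gamma_\tau-c_\tau/c_*|\lesssim(1-q)(1+b_\tau)c_\tau.\]
A sample of $w_\tau(q)$ has the form $agb$, where $|a|,|b|\le b_\tau$, and where $g$ has law $\lesssim\mu_q$ by Proposition \ref{tech}(ii). So \eqref{gen} gives $\E_{w_\tau(q)}\lesssim(1+b_\tau)^2\E_q$. It also gives $\E_{\rho_n}\lesssim n^2\kappa^{-n}\E_q$. Summing over $\tau$ and $n$ proves \eqref{close}.

Lemma \ref{perturb} now yields $\|\N_{z(y)}-\tilde\N_{z(y)}\|_{2\to2}\lesssim e^{-|y|}$ for real $y$; when $|y|$ is bounded this estimate is trivial. Interpolating with $L^1$ gives $\|\N_{z(y)}-\tilde\N_{z(y)}\|_{p\to p}\lesssim e^{-2\alpha|y|}$, where $\alpha=1-1/p$. Let $Y_j$ consist of $\lceil e^{\alpha|j|}\rceil$ equally spaced points of $[j,j+1)$. Then
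\[ \sup_q|\N_qf|\le\sup_q|\tilde\N_qf|+\sum_{j\in\Z}\Big(\sum_{y\in Y_j}|(\N_{z(y)}-\tilde\N_{z(y)})f|+e^{-\alpha|j|}W_jf\Big).\]
The $j$th summand has $L^p$ norm $\lesssim e^{-\alpha|j|}\|f\|_p$, which completes the proof.\qed

\section{The Comparison -- Local Spheres}\label{local}

Fix $K=1+2\bar b$, where $\bar b=c_*^{-1}\sum_\tau c_\tau b_\tau$.

\begin{theorem}\label{localbound}
$\big\|\sup_{r\le KN^2}|\pi(\sigma_r^N)f|\big\|_p\lesssim\|f\|_p$.
\end{theorem}

\subsection{The distribution of the length}
Let $1\le r\le KN^2$. Let $L$ be the length of a sample of $\mu_q^{\otimes N}$, and choose $q=z(y)$ so that $\mathbb EL=r$. Write $\sd^2$ for the variance of $L$, and set $\Gamma=Nq$.

By \eqref{growth}, the length in one coordinate has a law comparable to the geometric law $(1-q)q^k$. Its mean is $\approx q/(1-q)$, its variance is $\approx q/(1-q)^2$, and its third moment is $\lesssim q/(1-q)^3$. Consequently
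\begin{equation}\label{params}
e^y\approx\frac rN,\qquad\Gamma\approx\min(r,N)\gtrsim\sqrt r,\qquad\sd\approx\frac{\sqrt\Gamma}{1-q}\lesssim r^{3/2}.
\end{equation}
Let $\varphi(\theta)=Z(qe^{i\theta})/Z(q)$. For two independent one-coordinate lengths $k,k'$ we have $1-|\varphi|^2=\mathbb E(1-\cos\theta(k-k'))$. Comparison with the geometric law gives
\[ 1-|\varphi(\theta)|^2\gtrsim\frac{4q\sin^2(\theta/2)}{(1-q)^2+4q\sin^2(\theta/2)}\gtrsim q\min\Big(1,\frac{\theta^2}{(1-q)^2}\Big)\qquad(|\theta|\le\pi).\]
Hence
\begin{equation}\label{char}
|\varphi(\theta)|^N\le\begin{cases}e^{-c\sd^2\theta^2},&|\theta|\le1-q,\\ e^{-c\Gamma},&1-q\le|\theta|\le\pi.\end{cases}
\end{equation}

\begin{lemma}\label{llt}
There is an $r_0$ such that $\mathbb P(L=r)\gtrsim1/\sd$ whenever $r_0\le r\le KN^2$.
\end{lemma}

\begin{proof}
We have $2\pi\sd\,\mathbb P(L=r)=\int_{|t|\le\pi\sd}\varphi(t/\sd)^Ne^{-irt/\sd}\,dt$. Let $r\to\infty$, with $N$ varying arbitrarily subject to $r\le KN^2$. The Lyapunov ratio is $O(\Gamma^{-1/2})$, so the integrand tends to $e^{-t^2/2}$. By \eqref{char}, it is dominated by $e^{-ct^2}$ on $|t|\le(1-q)\sd$. The remaining range contributes $O(\sd e^{-c\Gamma})$, which tends to $0$ by \eqref{params}. So the integral tends to $\sqrt{2\pi}$.
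\end{proof}

\subsection{Twisted noise}
Put $\mu_q^\theta(g)=e^{i\theta|g|}\mu_q(g)$. We have $qe^{i\theta}=z(y')$ with
\[ y'=y+i\theta-\log\Big(1+\frac{q(1-e^{i\theta})}{1-q}\Big).\]
Choose $\epsilon_1\in(0,1)$ so small that $|\theta|\le\epsilon_1(1-q)$ implies
\[ |y'-y|\le\frac{C|\theta|}{1-q}\le\frac\epsilon2.\]
For such $\theta$ we have $\mu_q^\theta=\varphi(\theta)\mu_{z(y')}$. With $j=\lfloor y\rfloor$, Lemma \ref{analytic} and \eqref{char} then give
\begin{equation}\label{major}
\Big|\prod_i\pi_i(\mu_q^\theta)f\Big|\lesssim e^{-c\sd^2\theta^2}\Big(|\N_qf|+\frac{|\theta|}{1-q}W_jf\Big).
\end{equation}
Set $\theta_0=\min(\epsilon_1/2,\pi/m)$.

\begin{lemma}\label{minor}
If $\epsilon_1(1-q)\le|\theta|\le\theta_0$, then $\|\pi(\mu_q^\theta)\|_{p\to p}\le1-c$.
\end{lemma}

\begin{proof}
The hypothesis forces $q\ge1/2$. By interpolation with $L^1$ it suffices to treat $L^2$. Fix one type $\tau$, so that $\gamma_\tau\gtrsim1$ in \eqref{mudecomp}. The measure $w_{\tau,l}$ lives on $\s_{b_\tau+ml}$. The contribution of this type to $\pi(\mu_q^\theta)$ is therefore
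\[ \gamma_\tau e^{i\theta b_\tau}\,d\cdot U(1-\zeta Q)^{-1}V,\qquad\zeta=q^me^{im\theta},\quad d=1-|\zeta|.\]
All other terms together have norm at most $1-\gamma_\tau$. So it is enough to show that $|1-\zeta\omega|\ge(1+c)d$ for $\omega\in\mathfrak S_C$.

Since $\epsilon_1d\le m|\theta|\le\pi$ and $|\zeta|\ge2^{-m}$, we have $|1-\zeta|\ge(1+2c_1)d$ for some $c_1>0$. Thus
\[ |1-\zeta\omega|\ge\max\Big((1+2c_1)d-C(1-|\omega|),\ \ d+2^{-m}(1-|\omega|)\Big).\]
Use the first bound if $C(1-|\omega|)\le c_1d$, and the second otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localbound}]
We may assume $f\ge0$, and we may discard the boundedly many radii below $r_0$. The function $\psi(\theta)=\theta_0^{-1}(1-|\theta|/\theta_0)_+$ has nonnegative Fourier coefficients $\hat\psi(k)=\int\psi(\theta)e^{ik\theta}\,d\theta$, with $\hat\psi(0)=1$. Therefore
\begin{align*}
\mathbb P(L=r)\,\pi(\sigma_r^N)f&\le\sum_k\hat\psi(k-r)\,\mathbb P(L=k)\,\pi(\sigma^N_k)f\\
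&=\int\psi(\theta)e^{-ir\theta}\prod_i\pi_i(\mu_q^\theta)f\,d\theta.
\end{align*}
Apply Lemma \ref{llt} on the left and \eqref{major} on the right. Since $\sd(1-q)\approx\sqrt\Gamma$, we obtain
\begin{equation}\label{compare}
\pi(\sigma_r^N)f\lesssim\N_qf+\Gamma^{-1/2}W_jf+T_rf,
\end{equation}
where
\[ T_rf=\sd\int_{\epsilon_1(1-q)\le|\theta|\le\theta_0}\Big|\prod_i\pi_i(\mu_q^\theta)f\Big|\,d\theta.\]

The first term in \eqref{compare} is controlled by Proposition \ref{smooth}. In the second, \eqref{params} shows that $N^{-1}\lesssim e^j\lesssim N$ and $\Gamma\approx N\min(e^j,1)$. Summing over $j$, its supremum in $r$ has norm
\[ \lesssim\big(1+N^{-1/2}\log(N+1)\big)\|f\|_p\lesssim\|f\|_p.\]
For the third, Lemma \ref{minor} gives
\[ \sum_{r\le KN^2}\|T_rf\|_p\lesssim N^5(1-c)^N\|f\|_p\lesssim\|f\|_p.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALL}]
Here $G$ is arbitrary, and constants may depend on $\Lambda$. Put $\lambda=1$ if $G$ is finite. The series $Z$ has radius of convergence $\infty$ if $G$ is finite. Otherwise it has radius $1$, and it diverges at $1$ because $a_n\ge1$. In both cases the mean length under $\mu_q$ increases from $0$ to $\sup|g|$. So the radii $r\le\Lambda N$ require only $q\le q_1$, for some $q_1$ below the radius of convergence. Fix $q_2>q_1$, also below that radius.

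For $q\le q_2$ we have $Z(q)\approx1$. The length has mean and variance $\approx q$ and third moment $\lesssim q$. Considering only the lengths $0$ and $1$ shows that $1-|\varphi(\theta)|^2\gtrsim q\theta^2$. These facts replace \eqref{growth}.

Estimates \eqref{gen} and \eqref{cut} hold in any group. Lemma \ref{perturb} holds because $\nu(1)\ge\mu_q(1)^2\gtrsim1$. Lemma \ref{analytic} holds with $z(y)=q_2/(1+e^{-y})$, since then $t\lesssim|\im y|$ again. The semigroup used for $q\le1/2$ differs from $\mu_q$ by an $O(q)$-perturbation for all $q\le q_2$. Hence the proof of Proposition \ref{smooth} bounds $\sup_{q\le q_1}|\N_qf|$.

In the present section we now have $\Gamma\approx\sd^2\approx r$ and $|\varphi(\theta)|^N\le e^{-cr\theta^2}$, so Lemma \ref{llt} holds. Also $|y'-y|\lesssim|\theta|$ for small $\theta$ and $q\le q_1$. For a sufficiently small fixed $\theta_0$ we therefore obtain
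\[ \pi(\sigma_r^N)f\lesssim\N_qf+r^{-1/2}W_jf,\qquad e^j\approx r/N,\]
with no third term. Summing over $j$ finishes the proof.
\end{proof}

\section{Distant Spheres}\label{distant}

Together with Theorem \ref{localbound}, the next result proves Theorem \ref{MAIN}, given Proposition \ref{tech}.

\begin{theorem}
$\big\|\sup_{r\ge KN^2}|\pi(\sigma_r^N)f|\big\|_p\lesssim\|f\|_p$.
\end{theorem}

\begin{proof}
Let $f\ge0$ and $r\ge KN^2$, and put $A_r=(r/m)^{N-1}/(N-1)!$. We first claim that
\begin{equation}\label{size}
\lambda^{-r}|\s_r^N|\gtrsim c_*^NA_r.
\end{equation}
For $N=1$ this is \eqref{growth}. For $N\ge2$, use $a_{n_1}\ge1$ in the first coordinate and \eqref{decomp} in the others:
\[ \lambda^{-r}|\s_r^N|\ge\sum_{n_2+\dots+n_N\le r}\ \prod_{i\ge2}a_{n_i}\ge\sum_{\tau_2,\dots,\tau_N}\Big(\prod_{i\ge2}c_{\tau_i}\Big)\frac{(r-\sum_i b_{\tau_i})_+^{N-1}}{m^{N-1}(N-1)!}.\]
By Jensen's inequality, this is at least $c_*^{N-1}A_r(1-N\bar b/r)^{N-1}$. Since $N\bar b/r\le1/(2N)$, the claim follows.

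Now expand $\lambda^{-r}1_{\s_r^N}$ by applying \eqref{decomp} in every coordinate. Let $J$ be the set of coordinates in which a remainder $\rho_{n_i}$ is chosen, and let $I$ be its complement. Suppose $I\ne\emptyset$, and fix $(n_i)_{i\in J}$ and $\boldsymbol\tau=(\tau_i)_{i\in I}$. The sum over $(l_i)_{i\in I}$ is then either empty or equal to $\binom{n+|I|-1}{|I|-1}D_{\boldsymbol\tau,n}$, for a single $n\le r/m$. As $r\ge N^2$,
\[ \binom{n+|I|-1}{|I|-1}\le\frac{(r/m+N)^{|I|-1}}{(|I|-1)!}\le e^mA_r\Big(\frac mN\Big)^{|J|}.\]
For $I=\emptyset$ we use $1\le A_r(m/N)^{N-1}$. With $\rho=\sum_n\rho_n$, it follows that
\begin{align*}
\frac{\pi(\lambda^{-r}1_{\s_r^N})f}{A_r}&\lesssim\sum_{J\ne\{1,\dots,N\}}\Big(\frac mN\Big)^{|J|}\sum_{(n_i)_{i\in J}}\sum_{\boldsymbol\tau}\Big(\prod_{i\in I}c_{\tau_i}\Big)D^*_{\boldsymbol\tau}\Big(\prod_{i\in J}\pi_i(\rho_{n_i})f\Big)\\
&\qquad+\Big(\frac mN\Big)^{N-1}\prod_i\pi_i(\rho)f.
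\end{align*}
The right side does not depend on $r$. By Lemma \ref{model}, its $L^p$ norm is
\[ \lesssim\Big[\Big(c_*+\frac{m\rho(G)}N\Big)^N+\Big(\frac mN\Big)^{N-1}\rho(G)^N\Big]\|f\|_p\lesssim c_*^N\|f\|_p.\]
Dividing by \eqref{size} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{tech}}\label{structure}

Condition (B) enters through two results of Yang \cite{Y}.
\begin{enumerate}[(Y1)]
\item (Growth tightness, \cite[Theorem C]{Y}.) There is an $\epsilon_0$ with the following property. Fix $g\in G$. Outside a set of exponential growth rate less than $\lambda$, every $h\in G$ is such that each geodesic from $1$ to $h$ passes within $\epsilon_0$ of both $t$ and $tg$, for some $t\in G$.
\item (Extension Lemma, \cite[\S2]{Y}.) Let $H\le G$ have finite index. There are a finite set $E\subset H$ and a constant $D$ such that, for all $a,b\in H$, there is an $x\in E$ for which every geodesic from $1$ to $axb$ passes within $D$ of $a$.
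\end{enumerate}
In (Y2), the lemma is applied to the action of $H$ on the Cayley graph of $G$. Note that $H$ contains a power of the contracting element.

Consider any geodesic automaton, with unreachable vertices deleted. Call a strongly connected component \emph{maximal} if its adjacency matrix has spectral radius $\lambda$. All other components have smaller spectral radius. No path meets two maximal components, since otherwise the $n$-ball would have $\gtrsim n\lambda^n$ elements, contrary to \eqref{growth}. On a maximal component, let $\mathsf l$ and $\mathsf r$ be left and right Perron eigenvectors with $\langle\mathsf l,\mathsf r\rangle=1$. The Parry weights $\pp_e=\mathsf l(u)\mathsf r(u')/\lambda$, for $e:u\to u'$, make the component a chain.

Call a chain \emph{geodesic of step $m$} if:
\begin{itemize}
\item every $l$-edge path has a label of length $ml$, and has probability $\approx\lambda^{-ml}$;
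\item distinct paths from the same vertex have distinct labels.
\end{itemize}
Maximal components are geodesic of step $1$. Taking their $k$-edge paths as new edges produces a disjoint union of chains, each geodesic of step $k$.

\subsection{Geodesic chains have no drift}
Fix a geodesic chain of step $m$, a vertex $v$, and a spanning tree directed away from $v$. Let $t_u$ be the label of the tree path from $v$ to $u$. For $e:u\to u'$ put $h_e=t_ug_et_{u'}^{-1}$, and let $H$ be the subgroup generated by the $h_e$. A path $e_1\cdots e_l$ from $v$ to $u$ then has label $h_{e_1}\cdots h_{e_l}t_u$.

\begin{lemma}\label{center}
The subgroup $H$ has finite index in $G$, and $\sum_e\pp_e\phi(h_e)=0$ for every homomorphism $\phi:H\to\RR$.
\end{lemma}

\begin{proof}
The labels of paths from $v$ form a set of growth rate $\lambda$. Given $g\in G$, (Y1) therefore provides such a path with two prefixes whose labels lie within $\epsilon_0+m$ of $t$ and of $tg$. These labels belong to $Ht_u$ and $Ht_{u'}$, for some vertices $u,u'$. Hence $G=BHB$ for a finite set $B$. So $G$ is covered by finitely many cosets of conjugates of $H$, and $H$ has finite index by Neumann's lemma \cite{N}.

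Choose representatives for $H\backslash G$, including $1$. Extend $\phi$ to $G$ by setting $\Phi(ht)=\phi(h)$ for $h\in H$ and each representative $t$. For $s\in S$, the increment $\Phi(gs)-\Phi(g)$ depends only on $Hg$ and $s$. In particular $\Phi$ is Lipschitz. Enlarge the states of a geodesic automaton by recording the coset $Hg$. This gives another geodesic automaton, along whose paths $\Phi$ is a sum of edge weights.

In this automaton, consider the paths from the initial vertex with at most $n'$ edges. All but $o(\lambda^{n'})$ of them have at most $\sqrt{n'}$ edges outside one maximal component. Within that component, paths of equal length have comparable Parry probabilities, and the strong law of large numbers applies. Consequently, for all but $o(\lambda^{n'})$ elements $g$ of the $n'$-ball, there is a number $c(g)$ such that
\begin{equation}\label{linear}
\Phi(g')=c(g)|g'|+o(n')\quad\text{for every prefix $g'$ of the path of $g$.}
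\end{equation}

Let $\Delta=\sum_e\pp_e\phi(h_e)$. Let $l\to\infty$ through multiples of the period of our chain, and put $n=ml$. The closed $l$-edge paths at $v$ have total probability $\gtrsim1$. By the law of large numbers, $\gtrsim\lambda^n$ of them have labels $w\in H\cap\s_n$ with $\phi(w)=\Delta l+o(l)$.

For two such labels, form $g=w_1xw_2^{-1}$ with $x\in E$ as in (Y2). The path of $g$ has a prefix $g'$ within bounded distance of $w_1$, and $|g'|=n+O(1)$. Thus $g$ determines $(w_1,w_2)$ up to boundedly many choices. We obtain $\gtrsim\lambda^{2n}$ elements $g$, each of length between $n-O(1)$ and $2n+O(1)$, with
\[ \Phi(g')=\Delta l+o(l),\qquad\Phi(g)=\phi(w_1)+\phi(x)-\phi(w_2)=o(l).\]
Some of these elements satisfy \eqref{linear}. For them, the second relation gives $c(g)=o(1)$, and the first then gives $\Delta=0$.
\end{proof}

A \emph{relator} is a word in the formal letters $e^{\pm1}$ which becomes trivial in $H$ when each $e$ is replaced by $h_e$. Let $(n_e)_e$ denote its vector of exponent sums. The real vectors orthogonal to all these vectors are exactly the $(\phi(h_e))_e$, for homomorphisms $\phi:H\to\RR$. So Lemma \ref{center} says that
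\begin{equation}\label{span}
(\pp_e)_e\text{ is a real linear combination of the vectors $(n_e)_e$ of relators.}
\end{equation}

\subsection{The numerical range}
Constants in the next two lemmas depend on the chain, but not on the unitary representation.

\begin{lemma}\label{sector}
For a geodesic chain, $|\im\langle QF,F\rangle|\lesssim\|F\|^2-\re\langle QF,F\rangle$.
\end{lemma}

\begin{proof}
Call the right side $\mathcal D$, and put $\tilde F(u)=\pi(t_u)F(u)$. By stationarity,
\[ \langle QF,F\rangle=\sum_{e:u\to u'}\pp_e\langle\pi(h_e)\tilde F(u'),\tilde F(u)\rangle,\qquad\mathcal D=\frac12\sum_{e:u\to u'}\pp_e\|\pi(h_e)\tilde F(u')-\tilde F(u)\|^2.\]
Write $\xi=\tilde F(v)$ and $\tilde F(u)=\xi+\eta_u$. Since $h_e=1$ on tree edges, $\|\eta_u\|^2\lesssim\mathcal D$. It follows that $\|\pi(h_e)\xi-\xi\|^2\lesssim\mathcal D$ for all $e$. With $\chi(h)=\im\langle\pi(h)\xi,\xi\rangle$, we get
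\[ \im\langle\pi(h_e)\tilde F(u'),\tilde F(u)\rangle=\chi(h_e)+\im\langle\eta_{u'},\xi\rangle-\im\langle\eta_u,\xi\rangle+O(\mathcal D).\]
The middle terms cancel after summing against $\pp_e$. Moreover $\chi(h^{-1})=-\chi(h)$, and
\[ |\chi(hh')-\chi(h)-\chi(h')|\le\|\pi(h)\xi-\xi\|\,\|\pi(h')\xi-\xi\|.\]
Hence each fixed relator gives $\sum_en_e\chi(h_e)=O(\mathcal D)$. By \eqref{span}, $\sum_e\pp_e\chi(h_e)=O(\mathcal D)$.
\end{proof}

\begin{lemma}\label{lazy}
For a geodesic chain there is an integer $d\ge1$ such that, for every sufficiently large multiple $k$ of $d$,
\[ \|F-Q^kF\|^2\le C_k\big(\|F\|^2-\|Q^kF\|^2\big).\]
\end{lemma}

\begin{proof}
We allow walks to cross edges backwards, reading the inverse label. Let $\ell_u$ be the number of edges in the tree path to $u$. Then $h_e$ is the label of a closed walk at $v$ whose number of forward crossings minus backward crossings is $x_e=\ell_u+1-\ell_{u'}$. By stationarity $\sum_e\pp_ex_e=1$, so \eqref{span} provides a relator with $\sum_en_ex_e\ne0$. Reversing it if necessary, we obtain a closed walk at $v$ with trivial label and with $d>0$ more backward than forward crossings.

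Put $F_j=Q^jF$. The formula for conditional variance gives
\begin{equation}\label{var}
\|F_j\|^2-\|F_{j+1}\|^2=\sum_{e:u\to u'}\pp_e\|\pi(g_e)F_j(u')-F_{j+1}(u)\|^2.
\end{equation}
Assign levels along a walk, going up by one at each backward crossing and down by one at each forward crossing. For a vertex $u$, choose a directed path from $v$ to $u$ which is longer than the closed walk above. Follow this path backwards, then follow the closed walk, then follow the path forwards. The result is a closed walk at $u$ with trivial label. Its levels start at $0$, end at $d$, and stay in an interval $[0,k_0]$, where $k_0$ may be taken independent of $u$.

Applying \eqref{var} at each crossing gives $\|F_0(u)-F_d(u)\|^2\lesssim\|F\|^2-\|F_{k_0}\|^2$. For multiples $k\ge k_0$ of $d$ we have $\|F-F_k\|\le(k/d)\|F-F_d\|$ and $\|F_k\|\le\|F_{k_0}\|$, which proves the lemma.
\end{proof}

Return to the automaton in (A). Choose a large $m$ which is divisible by the period, and by the integer $d$ of Lemma \ref{lazy}, for every maximal component. The $m$-edge paths of these components form finitely many aperiodic geodesic chains of step $m$. Let $Q$ now be the operator of one of them, and let $\omega=\langle QF,F\rangle$ with $\|F\|=1$. By Lemma \ref{lazy},
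\[ 2(1-\re\omega)=\|F-QF\|^2+1-\|QF\|^2\lesssim1-\|QF\|^2\le1-|\omega|^2.\]
By Lemma \ref{sector}, $|1-\omega|\lesssim1-\re\omega$. So each of these chains has the Stolz property. Each also satisfies (ii), because a group element is the label of at most one path from each vertex.

By taking $m$ large, we also arrange that in each chain the vertex transition probabilities satisfy $P(u,u')\ge\frac12\pp(u')$.

\subsection{The decomposition}
Consider the path of an element of $G$. Paths that avoid the maximal components have growth rate less than $\lambda$, and we put them into $\rho_n$. Every other path splits uniquely into three parts:
\begin{itemize}
\item an initial segment $a$, ending at the first vertex $u$ in a maximal component;
\item as many blocks of $m$ edges in that component as possible, say $k$, ending at a vertex $u'$;
\item a final segment $b$, which has fewer than $m$ edges in that component.
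\end{itemize}
We use $a$ and $b$ also for the labels of these segments. The possible segments have growth rate less than $\lambda$. So for some $\kappa>1$ with $\kappa^m<2$, the sums $\sum_a(\kappa/\lambda)^{|a|}$ and $\sum_b(\kappa/\lambda)^{|b|}$ converge. By the form of the Parry weights, the paths with given $a,k,b$ contribute
\begin{equation}\label{block}
\lambda^{-|a|-|b|}\frac{\mathsf r(u)}{\mathsf r(u')}\,\pi(a)\big[Q^k(1_{u'}\pi(b)f)\big](u)
\end{equation}
to $\pi(\lambda^{-n}1_{\s_n})f$, where $n=|a|+mk+|b|$.

The endpoints $u,u'$ are not yet stationary, and we correct this by Doeblin's splitting. Write $Q=Q_++Q_-$, where $Q_+$ keeps the fraction $\pp(u_2)/(2P(u_1,u_2))$ of each edge $u_1\to u_2$. The vertex transition matrices of the two parts satisfy
\[ P_+(u_1,u_2)=\tfrac12\pp(u_2),\qquad P_-1=\tfrac12,\qquad\pp P_-=\tfrac12\pp.\]
Sorting by the first and last occurrences of $Q_+$ gives
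\[ Q^k=Q_-^k+\sum_{i+j=k-1}Q_-^iQ_+Q_-^j+\sum_{i+j+l=k-2}Q_-^iQ_+\,Q^l\,Q_+Q_-^j.\]
The first two terms have total mass $(k+1)2^{-k}$ from each vertex. We add their contributions to \eqref{block} into $\rho_n$. After decreasing $\kappa$ if necessary, $\rho_n(G)\lesssim\kappa^{-n}$.

For the last sum, take the types to be $\tau=(a,b,i,j)$, with
\begin{gather*}
b_\tau=|a|+|b|+m(i+j+2),\qquad c_\tau=\lambda^{-|a|-|b|}\,2^{-i-j-2}\,\frac{\mathsf r(u)\pp(u')}{\mathsf r(u')},\\
UF=2^{i+1}\pi(a)\big[Q_-^iQ_+F\big](u),\qquad Vf=\frac{2^{j+1}}{\pp(u')}\,Q_+Q_-^j\big(1_{u'}\pi(b)f\big).
\end{gather*}
For every vertex $u_1$ we have
\[ P_-^iP_+(u,u_1)=2^{-i-1}\pp(u_1),\qquad P_+P_-^j(u_1,u')=2^{-j-1}\pp(u').\]
So $U$ and $V$ have the form \eqref{UQV}, with probability measures supported in the ball of radius $b_\tau$. Taking $\pi$ to be the regular representation gives \eqref{decomp} as an identity of measures. Also $\sum_\tau c_\tau\kappa^{b_\tau}<\infty$, which completes (i).

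Finally, average \eqref{decomp} with its image under $g\mapsto g^{-1}$. The image of $w_{\tau,l}$ again has the form \eqref{UQV}, for the reversed chain with inverted labels. That chain has operator $Q^*$, so it has the Stolz property, and it satisfies (ii) because $\sigma_{ml}$ is symmetric. Adding these reflected types and halving all the weights gives (iii).\qed

\end{document}
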